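\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[The eigenvalue estimate in Monge's problem]
{A short proof of the uniform eigenvalue estimate in Monge's mass transfer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_\eps$ be the optimal mapping for the cost $\sqrt{\eps^2+|x-y|^2}$. Li, Santambrogio and Wang showed that the eigenvalues of $DT_\eps$ obey an interior bound independent of $\eps$. We give a short proof of their theorem, with an explicit constant. The rescaled graph of the potential is a spacelike hypersurface of Minkowski space whose shape operator is $DT_\eps-I$. The bound then follows from Simons' identity and comparison with a radial barrier.
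\end{abstract}

\maketitle

\section{Introduction}

Monge's problem asks for the cheapest way to move one distribution of mass onto another when a unit of mass is charged the distance it travels. Given densities $f,g$ on bounded domains $\Omega,\Omega^*\subset\R^n$ with
\begin{equation}\label{balance}
\int_\Omega f\,dx=\int_{\Omega^*}g\,dy,
\end{equation}
one minimizes $\int_\Omega c(x,T(x))f(x)\,dx$ over the mappings $T$ which push $f$ forward to $g$. Monge's own choice of cost is $c(x,y)=|x-y|$.

For smooth nondegenerate costs, interior estimates were obtained by Ma, Trudinger and Wang \cite{MTW} under a fourth order condition on $c$, a weak form of which is necessary for continuity \cite{Loe}. Monge's cost lies outside this theory. Minimizers exist \cite{EG,CFM,TW}, and just one of them is monotone along the transfer rays \cite{FM}, but its regularity is a delicate matter. We refer to \cite{FGP,LSW2} for continuity results in the plane and to \cite{LSW,CI} for counterexamples.

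Li, Santambrogio and Wang \cite{LSW} approached the question through the costs
\begin{equation}\label{cost}
c_\eps(x,y)=\sqrt{\eps^2+|x-y|^2},\qquad 0<\eps\le1.
\end{equation}
Their main theorem bounds the trace of the Jacobian matrix of the optimal mapping $T_\eps$ locally, and independently of $\eps$. The proof is a long computation in a flat metric. The matrix $D_x^2c_\eps(x,T_\eps(x))$ is differentiated twice, and the resulting singular terms are cancelled or estimated one by one.

Our purpose is to prove the same theorem without that computation. We regard the rescaled graph of the potential as a hypersurface of Minkowski space. The eigenvalues of $DT_\eps$ are then $1+\kappa_i$, where $\kappa_i$ are the principal curvatures, and the equation becomes
\[
\prod_{i=1}^n(1+\kappa_i)=\frac{f}{g\circ T_\eps}.
\]
The quantity to be bounded is the mean curvature. In the induced metric no derivative of the cost has to be computed, and $\eps$ does not occur in the calculation. Besides the structure equations of a hypersurface, we use only the maximum principle.

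Several ingredients come from earlier work. From \cite{LSW} we keep the choice of the trace, and the way the sum of the reciprocal eigenvalues absorbs the errors, which goes back to \cite{MTW}. The commutation formula is that of Simons \cite{Sim}, in the spacelike form used by Cheng and Yau \cite{CY}. Combining it with concavity is standard for curvature equations, see for example \cite{Urb}, and our barrier is of Keller--Osserman type \cite{Kel,Oss}. The closest geometric argument in optimal transportation is due to Brendle, L\'eger, McCann and Rankin \cite{BLMR}. They rederive the estimate of \cite{MTW} from the fact \cite{KMW} that the graph of the \emph{mapping} is a maximal spacelike submanifold for a metric of signature $(n,n)$. Their constant depends on the $C^2$ norms of that metric and its inverse, which for \eqref{cost} are not controlled as $\eps\to0$. The Minkowski description of \eqref{cost} is elementary and may have been noticed before, but we know of no earlier use of it for the uniform estimate.

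Section 2 contains the statement of the theorem and its consequences. The proof occupies Section 3, and Section 4 comments on the method.

\section{Uniform a priori estimates}

We fix $\eps\in(0,1]$, write $c=c_\eps$, and follow the notation of \cite{LSW}. Let $u\in C^2(\Omega)$ be $c$-concave, so that for each $x\in\Omega$ there is a point $T(x)$ such that $c(\cdot,T(x))-u$ is smallest at $x$. The first order condition $Du(x)=D_xc(x,T(x))$ gives $|Du|<1$ and
\begin{equation}\label{T}
T=x-L\,Du,\qquad L=\frac{\eps}{\sqrt{1-|Du|^2}}=\sqrt{\eps^2+|T-x|^2}.
\end{equation}
The second order condition says that $w\ge0$, where
\[
w=A-D^2u,\qquad A=D_x^2c(x,T(x))=\frac1L\,(I-Du\otimes Du).
\]
The equation for the potential of the optimal mapping $T:\Omega\to\Omega^*$ is
\begin{equation}\label{pde}
\det w=\frac{\eps^2}{L^{n+2}}\,\frac{f}{g\circ T}\qquad\text{in }\Omega,
\end{equation}
and the quantity to be estimated is $W=\tr(A^{-1}w)$.

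\begin{theorem}[{\cite[Theorem 1]{LSW}}]\label{main}
Let $n\ge2$ and let $\Omega,\Omega^*\subset\R^n$ be bounded domains. Let $f\in C^{1,1}(\Omega)$ and $g\in C^{1,1}(\Omega^*)$ lie between positive constants and satisfy \eqref{balance}. Then every $c$-concave solution $u\in C^{3,1}(\Omega)$ of \eqref{pde} satisfies
\[
W(x)\le C,\qquad x\in\Omega,
\]
with a constant determined by $n$, $f$, $g$ and $\dist(x,\partial\Omega)$. In particular, the same $C$ serves for all $\eps\in(0,1]$.
\end{theorem}

The constant can be written down. Put $R=1+\diam(\Omega\cup\Omega^*)$. This number is determined by the supports of $f$ and $g$, and provides the bound $L\le R$, which is also needed in \cite{LSW}. Choose $M$ so that both $\phi=\log f$ and $\phi=\log g$ satisfy
\begin{equation}\label{M}
|\phi|\le M,\qquad R\,|D\phi|\le M,\qquad R^2|D^2\phi|\le M\quad\text{a.e.},
\end{equation}
matrices being measured in the operator norm. We shall prove that
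\begin{equation}\label{explicit}
W(x)\le n+C_0+\frac{72\,nR^2}{\dist(x,\partial\Omega)^2},
\qquad C_0=ne^{2M}(2n+16M)^{n-1}.
\end{equation}

Since $c$ depends only on $x-y$, differentiation of $Du=D_xc(x,T)$ yields $D^2u=A(I-DT)$, that is, $DT=A^{-1}w$. As $\det A=\eps^2/L^{n+2}$, and $w>0$ by \eqref{pde}, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $DT$ satisfy
\begin{equation}\label{jac}
\lambda_i>0,\qquad \sum_i\lambda_i=W,\qquad \prod_i\lambda_i=\frac{f}{g\circ T}.
\end{equation}
The three corollaries in \cite[Section 2]{LSW} now follow at once.

\begin{corollary}
In the setting of Theorem \ref{main}, let $\Omega'\subset\subset\Omega$. There is a constant $C$, independent of $\eps$, such that in $\Omega'$
\[
C^{-1}\le\lambda_i\le C,\qquad |D^2u|\le C/L,\qquad 0<\xi\cdot DT\,\xi\le C,
\]
where $\xi$ is any unit vector parallel or orthogonal to $Du$.
\end{corollary}

\begin{proof}
The first bound comes from \eqref{jac}, and the second from $0<w\le WA$ and $0<A\le I/L$. For the third, $\xi$ is an eigenvector of $A$, so $\xi\cdot DT\,\xi=(\xi\cdot w\xi)/(\xi\cdot A\xi)\in(0,W]$.
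\end{proof}

\section{Proof of Theorem \protect\ref*{main}}

Equip $\R^n\times\R$ with the Minkowski product $\langle(x,t),(y,s)\rangle=x\cdot y-ts$. On $\Omega$ define
\[
V=T-x,\qquad X=\frac1\eps\,(x,-u),\qquad N=\frac1\eps\,(V,L).
\]
By \eqref{T} we have $\langle N,dX\rangle=0$ and $\langle N,N\rangle=-1$. Thus $X$ is a spacelike hypersurface with unit normal $N$. It induces on $\Omega$ the metric
\[
\sigma(\xi,\xi)=\frac{|\xi|^2-(Du\cdot\xi)^2}{\eps^2}\ \ge\ \frac{|\xi|^2}{L^2}.
\]
We write $\|\cdot\|$, $\nabla$, $\Delta$ for the norm, connection and Laplacian of $\sigma$, and keep $|\cdot|$, $D$ for the Euclidean norm and derivative. Uniformity in $\eps$ will come from the two bounds
\begin{equation}\label{size}
|\xi|\le R\,\|\xi\|\quad(\xi\in\R^n),\qquad |V|\le R.
\end{equation}

The shape operator $S$ and the second fundamental form $h=\sigma(S\,\cdot,\cdot)$, which is symmetric, satisfy the formulas of Weingarten and Gauss, $dN=dX\circ S$ and $\nabla^2X=h\,N$. The first $n$ components of these formulas read
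\begin{equation}\label{key}
DT=I+S,\qquad \nabla^2x=h\,V.
\end{equation}
Hence the principal curvatures are $\kappa_i=\lambda_i-1$, and we have to bound the mean curvature
\[
H=\sum_i\kappa_i=W-n.
\]

At any given point we take components in a $\sigma$-orthonormal basis $e_1,\dots,e_n$ of $\R^n$ with $Se_i=\kappa_ie_i$. By \eqref{size}, \eqref{key} and the chain rule, a function $\phi$ on $\Omega$ satisfies
\begin{equation}\label{chain}
\|\nabla\phi\|\le R\,|D\phi|,\qquad
\nabla_i\nabla_i\phi=D^2\phi(e_i,e_i)+\kappa_i\,D\phi\cdot V.
\end{equation}
We normalize the linearized operator by setting
\[
\cL\phi=\frac1{\cW}\sum_i\frac{\nabla_i\nabla_i\phi}{\lambda_i},
\qquad \cW=\sum_i\frac1{\lambda_i}.
\]
Here $\cW\,\cL\phi$ is the trace of $\nabla^2\phi$ with respect to the positive form $\sigma+h$, so $\cL$ is elliptic with continuous coefficients. Note also that
\begin{equation}\label{shift}
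\sum_i\frac{\kappa_i}{\lambda_i}=n-\cW.
\end{equation}

Locally, $\sigma$ and $T$ are of class $C^{2,1}$ and $h$ is of class $C^{1,1}$. Formulas containing second derivatives of $h$, $f$ or $g$ are meant almost everywhere. The chain rule applies to $g\circ T$ because $T$ is a local diffeomorphism, by \eqref{jac}.

We first recall Simons' identity, with its proof.

\begin{lemma}\label{simons}
For each $i$,
\[
\nabla_i\nabla_iH=\Delta h_{ii}+H\kappa_i^2-\|h\|^2\kappa_i,
\qquad\text{where }\ \|h\|^2=\sum_k\kappa_k^2 .
\]
\end{lemma}

\begin{proof}
We use the equations of Codazzi and Gauss \cite[Chapter 4]{ON}. The former says that $\nabla_kh_{ij}$ is symmetric in $i,j,k$. Since $N$ is timelike, the latter says that $\Rm(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$ is given by
\[
\Rm(\xi,\zeta)\tau=h(\xi,\tau)\,S\zeta-h(\zeta,\tau)\,S\xi .
\]
Therefore
\begin{align*}
\nabla_i\nabla_ih_{kk}-\nabla_k\nabla_kh_{ii}
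&=\nabla_i\nabla_kh_{ik}-\nabla_k\nabla_ih_{ik}\\
&=-h\big(\Rm(e_i,e_k)e_i,e_k\big)-h\big(e_i,\Rm(e_i,e_k)e_k\big)\\
&=\kappa_i^2\kappa_k-\kappa_i\kappa_k^2 .
\end{align*}
Now sum over $k$.
\end{proof}

The equation turns this identity into a differential inequality for $H$.

\begin{lemma}\label{inequality}
Almost everywhere on the set $\{H>C_0\}$ we have $\cW\ge2n+16M$ and
\[
\cL H+\|\nabla H\|\ge\frac{H^2}{2n}.
\]
\end{lemma}

\begin{proof}
By \eqref{jac} and \eqref{M}, $\lambda_i\le e^{2M}\prod_{j\ne i}\lambda_j^{-1}\le e^{2M}\cW^{n-1}$ for each $i$. Hence $C_0<H\le ne^{2M}\cW^{n-1}$, which gives the first claim because $n\ge2$. Since $C_0\ge n$, we also have
\begin{equation}\label{large}
n\le H\le\frac{H^2}{n}\le\|h\|^2,\qquad
\sum_k\lambda_k^2=n+2H+\|h\|^2\le4\|h\|^2 .
\end{equation}

Put $F=\log f$ and $G=\log g$, so that $\log\det(I+S)=F-G\circ T$. Taking the Laplacian,
\[
\Delta(F-G\circ T)=\sum_i\frac{\Delta h_{ii}}{\lambda_i}
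-\sum_{i,j,k}\frac{(\nabla_kh_{ij})^2}{\lambda_i\lambda_j}
\le\sum_i\frac{\Delta h_{ii}}{\lambda_i}.
\]
Divide the identity of Lemma \ref{simons} by $\lambda_i$, drop the nonnegative term $H\kappa_i^2/\lambda_i$, and sum over $i$. By \eqref{shift},
\begin{equation}\label{coercive}
\cW\,\cL H\ge(\cW-n)\|h\|^2+\Delta F-\Delta(G\circ T).
\end{equation}

It remains to estimate the two density terms. From \eqref{chain}, together with \eqref{M}, \eqref{size} and \eqref{large},
\[
\Delta F=\sum_kD^2F(e_k,e_k)+H\,DF\cdot V\ge-M(n+H)\ge-2M\|h\|^2 .
\]
Next, \eqref{key} says that $\nabla_kT=\sum_j(\delta_{jk}+h_{jk})\nabla_jx$, where $\nabla_jx=e_j$. We differentiate once more, using $\nabla^2x=hV$ and the Codazzi relation $\sum_k\nabla_kh_{jk}=\nabla_jH$, to get
\[
\Delta T=\nabla H+\big(H+\|h\|^2\big)V .
\]
Here $\nabla H=\sum_j(\nabla_jH)e_j$ is regarded as a vector in $\R^n$. So, again by \eqref{M}, \eqref{size} and \eqref{large},
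\begin{align*}
\Delta(G\circ T)&=\sum_k\lambda_k^2\,D^2G(e_k,e_k)+DG\cdot\Delta T\\
&\le4M\|h\|^2+M\|\nabla H\|+2M\|h\|^2 .
\end{align*}
Substitution in \eqref{coercive} gives
\[
\cW\,\cL H+M\|\nabla H\|\ge(\cW-n-8M)\|h\|^2\ge\frac{\cW}{2}\cdot\frac{H^2}{n}.
\]
As $M\le\cW$, the lemma follows on dividing by $\cW$.
\end{proof}

To finish, we compare $H$ with a function that blows up on a sphere. Fix $x_0\in\Omega$ and $0<r<\dist(x_0,\partial\Omega)$, so that $r\le R$. In the Euclidean ball $B=B_r(x_0)$ let
\[
\Phi=\frac{K}{\eta^2},\qquad \eta=1-\frac{|x-x_0|^2}{r^2},\qquad
K=C_0+\frac{72\,nR^2}{r^2}.
\]
Then $|D\Phi|\le4K/(r\eta^3)$ and $|D^2\Phi|\le28K/(r^2\eta^4)$.

Suppose that the open set $U=\{x\in B:H>\Phi\}$ is not empty. Since $H$ is continuous on $\overline B$ and $\Phi\to\infty$ at $\partial B$, we have $U\subset\subset B$, and $z=H-\Phi$ vanishes on $\partial U$. In $U$ we have $H>C_0$, so Lemma \ref{inequality} applies. In particular $|n-\cW|\le\cW$ there, and \eqref{size}, \eqref{chain}, \eqref{shift} give
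\[
\cL\Phi+\|\nabla\Phi\|\le R^2|D^2\Phi|+2R\,|D\Phi|
\le\frac{36R^2K}{r^2\eta^4}\le\frac{\Phi^2}{2n}.
\]
Subtracting this from the inequality of Lemma \ref{inequality}, we obtain
\begin{equation}\label{sub}
\cL z+\|\nabla z\|\ge\frac{H^2-\Phi^2}{2n}>0\qquad\text{a.e. in }U.
\end{equation}

If $u\in C^4$, this is impossible at a maximum point of $z$. For $u\in C^{3,1}$ we use Aleksandrov's weak maximum principle \cite[Theorem 9.1]{GT} in the following form. \emph{Let $U$ be bounded and open, let $a^{ij},b^i\in L^\infty(U)$ with $\{a^{ij}\}$ uniformly positive definite, and let $z\in C(\overline U)\cap W^{2,n}_{\rm loc}(U)$. If $a^{ij}D_{ij}z+b^iD_iz\ge0$ a.e.\ in $U$ and $z\le0$ on $\partial U$, then $z\le0$ in $U$.} Inequality \eqref{sub} is of this type, since $\overline U$ is compact in $\Omega$ and $\|\nabla z\|=\beta\cdot Dz$ for the bounded field $\beta=\nabla z/\|\nabla z\|$ (with $\beta=0$ where $\nabla z=0$). The bounds on the coefficients may depend on $u$ and $\eps$, but they do not enter the conclusion. We get $z\le0$ in $U$, a contradiction.

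Thus $U$ is empty, and $W(x_0)=n+H(x_0)\le n+K$. Letting $r$ increase to $\dist(x_0,\partial\Omega)$ proves \eqref{explicit}, and with it Theorem \ref{main}. \qed

\section{Remarks and perspectives}

The term that drives the proof is $\cW\|h\|^2$ in \eqref{coercive}. It corresponds to the term supplied by the fourth order condition in \cite{MTW}. Here it comes from the shift $\lambda_i=1+\kappa_i$, through \eqref{shift}. For the equation of prescribed Gauss curvature one would have $\lambda_i=\kappa_i$, and the term would be absent. Note also that the argument is local and makes no use of \eqref{balance}.

The geometry explains why one obtains the eigenvalues of $DT$ and not its norm. Since $DT$ is self-adjoint for $\sigma$, Theorem \ref{main} amounts to the bound $\|DT\,\xi\|\le C\|\xi\|$, both norms being taken at the same point. The comparison $\eps\|\xi\|\le|\xi|\le L\|\xi\|$ turns this only into $|DT|\le CL/\eps$. Some loss is unavoidable, because the example in \cite[Section 4]{LSW} rules out a uniform Lipschitz bound. A uniform modulus of continuity for $T_\eps$ would require control of how the length of the displacement varies across the rays, and the present argument does not provide this.

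\begin{thebibliography}{99}

\bibitem{BLMR} S. Brendle, F. L\'eger, R. J. McCann and C. Rankin,
\emph{A geometric approach to apriori estimates for optimal transport maps},
J. Reine Angew. Math. 817 (2024), 251--266; arXiv:2311.10208.

\bibitem{CFM} L. Caffarelli, M. Feldman and R. J. McCann,
\emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs},
J. Amer. Math. Soc. 15 (2002), 1--26.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau,
\emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces},
Ann. of Math. 104 (1976), 407--419.

\bibitem{CI} M. Colombo and E. Indrei,
\emph{Obstructions to regularity in the classical Monge problem},
Math. Res. Lett. 21 (2014), 697--712.

\bibitem{EG} L. C. Evans and W. Gangbo,
\emph{Differential equations methods for the Monge--Kantorovich mass transfer problem},
Mem. Amer. Math. Soc. 137 (1999), no. 653.

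\bibitem{FM} M. Feldman and R. J. McCann,
\emph{Uniqueness and transport density in Monge's mass transportation problem},
Calc. Var. Partial Differential Equations 15 (2002), 81--113.

\bibitem{FGP} I. Fragal\`a, M. S. Gelli and A. Pratelli,
\emph{Continuity of an optimal transport in Monge problem},
J. Math. Pures Appl. 84 (2005), 1261--1294.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{Kel} J. B. Keller,
\emph{On solutions of $\Delta u=f(u)$},
Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{KMW} Y.-H. Kim, R. J. McCann and M. Warren,
\emph{Pseudo-Riemannian geometry calibrates optimal transportation},
Math. Res. Lett. 17 (2010), 1183--1197.

\bibitem{LSW} Q.-R. Li, F. Santambrogio and X.-J. Wang,
\emph{Regularity in Monge's mass transfer problem},
J. Math. Pures Appl. 102 (2014), 1015--1040; arXiv:1305.0099.

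\bibitem{LSW2} Q.-R. Li, F. Santambrogio and X.-J. Wang,
\emph{Continuity for the Monge mass transfer problem in two dimensions},
Arch. Ration. Mech. Anal. 231 (2019), 1045--1071.

\bibitem{Loe} G. Loeper,
\emph{On the regularity of solutions of optimal transportation problems},
Acta Math. 202 (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang,
\emph{Regularity of potential functions of the optimal transportation problem},
Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{ON} B. O'Neill,
\emph{Semi-Riemannian geometry with applications to relativity},
Academic Press, 1983.

\bibitem{Oss} R. Osserman,
\emph{On the inequality $\Delta u\ge f(u)$},
Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{Sim} J. Simons,
\emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. 88 (1968), 62--105.

\bibitem{TW} N. S. Trudinger and X.-J. Wang,
\emph{On the Monge mass transfer problem},
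Calc. Var. Partial Differential Equations 13 (2001), 19--31.

\bibitem{Urb} J. Urbas,
\emph{Interior curvature bounds for spacelike hypersurfaces of prescribed $k$-th mean curvature},
Comm. Anal. Geom. 11 (2003), 235--261.

\end{thebibliography}

\end{document}
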